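\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Integral cyclic polytopes]{Cyclic polytopes with small integral coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to factors depending only on $d$, the smallest cube and the smallest volume in which the cyclic polytope with $n$ vertices can be realized with vertices in $\Z^d$.
\end{abstract}

\maketitle

\section{Introduction}

Every simplicial polytope can be realized with integral vertices, and it is an old problem to decide how large their coordinates have to be; see \cite[Section 3]{SZ}. In the plane the answer goes back to Jarn\'ik \cite{J}: the smallest square containing a convex $n$-gon with integral vertices has side of order $n^{3/2}$. The constant was found by Thiele \cite{T} and by Acketa and \v{Z}uni\'c \cite{AZ}.

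In 1963, Andrews \cite{A} proved that an integral $d$-polytope of volume $v$ has $O(v^{(d-1)/(d+1)})$ vertices. B\'ar\'any and Larman \cite{BL} showed in 1998 that the same bound holds for the faces of every dimension. These inequalities are sharp, but they say little about a prescribed combinatorial type. For instance, the lower bound $n^{3/2}$ for $3$-polytopes recorded in \cite{RRS} is just the planar bound, applied to a face with many sides.

The $d$-dimensional counterpart of the $n$-gon is the cyclic polytope $C(n,d)$, the convex hull of the points $(t,t^2,\dots,t^d)$, $1\le t\le n$. It has the largest number of faces among $d$-polytopes with $n$ vertices. Put
\[
m=\lfloor d/2\rfloor,\qquad \kappa=m(2m+1).
\]
The definition realizes $C(n,d)$ in a cube of side $n^d$. In the other direction, $C(n,d)$ has about $n^m$ facets, so \cite{BL} gives a side at least of order $n^{m(d+1)/(d(d-1))}$. This exponent is less than $1$ when $d\ge3$. We know of no earlier improvement of either exponent.

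Our main result closes this gap in every dimension. The answer depends on the parity of $d$: the exponent is $(d+1)/2$ for even $d$ and $d/2$ for odd $d$.

We first fix some notation. A \emph{realization} of $C(n,d)$ is a polytope in $\R^d$ combinatorially equivalent to it; it is \emph{integral} if its vertices are in $\Z^d$. For $x_0,\dots,x_D\in\R^D$, the \emph{bracket} $[x_0,\dots,x_D]$ is the determinant with rows $(1,x_i)$, that is, $D!$ times the signed volume of their simplex. For a finite set $X\subset\R^D$ we put
\[
V(X)=\max_{x_0,\dots,x_D\in X}\big|[x_0,\dots,x_D]\big|,\qquad V(\emptyset)=0 .
\]
A sequence in $\R^D$ is \emph{alternating} if the brackets of its subsequences of length $D+1$ are nonzero and have a common sign. This property passes to subsequences and to images under invertible affine maps. A \emph{block} is a set of $D+1$ consecutive terms. The constants implied by $\ll$, $\gg$ and $\asymp$ depend only on the dimension.

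\begin{theorem}[Main result]\label{main}
Let $d\ge2$. For $n\ge d+1$, let $N_d(n)$ be the least $N$ such that $[0,N]^d$ contains an integral realization of $C(n,d)$. There are positive numbers $c_1$ and $c_2$, depending only on $d$, such that
\[
c_1\,n^{\lfloor d/2\rfloor+1/2}\le N_d(n)\le c_2\,n^{\lfloor d/2\rfloor+1/2}.
\]
\end{theorem}

\begin{rem}
The polytope $C(n,3)$ is stacked. So the lower bound $n^{3/2}$ holds for some $3$-polytopes all of whose faces are triangles, and even within the class for which Demaine and Schulz \cite{DS} obtained polynomial upper bounds.
\end{rem}

\begin{rem}
By Proposition \ref{volume} below, an alternating sequence of $n$ points of $\Z^d$ needs a cube of side $\gg n^{(d+1)/2}$. Thus, for odd $d$ and large $n$, the vertices of the smallest realizations do not form an alternating sequence, as they do on the moment curve.
\end{rem}

\begin{rem}
We determine only the order of magnitude. We do not know whether $N_d(n)/n^{m+1/2}$ has a limit when $d\ge 3$.
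\end{rem}

The same arguments give the smallest volume.

\begin{theorem}[Least volume]\label{least}
For $d\ge2$ and $n\ge d+1$, the least volume of an integral realization of $C(n,d)$ is $\asymp n^{m(2m+1)}$.
\end{theorem}

For even $d$, the lower bound in Theorem \ref{main} follows from that in Theorem \ref{least}. For odd $d$ the volume only gives $N_d(n)\gg n^m$, and Section \ref{se:odd} is devoted to the missing factor $n^{1/2}$.

We use two classical facts about cyclic polytopes.
\begin{itemize}
\item[(C1)] An alternating sequence of $n\ge D+1$ points of $\R^D$, $D\ge2$, is the vertex set of a realization of $C(n,D)$. A set of $D$ terms spans a facet if and only if, between any two terms outside the set, there is an even number of terms of the set (Gale's evenness condition, \cite[Theorem 0.7]{Z}).
\item[(C2)] If $D$ is even, the vertices of any realization of $C(n,D)$, ordered through a combinatorial equivalence, form an alternating sequence (\cite{Sh}, \cite{St}; see also \cite[Section 9.4]{OM}).
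\end{itemize}

\section{Upper bounds}

We place small boxes along the moment curve and choose a lattice which meets many of them. Selecting lattice points in small regions adapted to a curved object is a familiar device for hypersurfaces; see \cite{BL} and \cite[Section 6]{CZ}.

Let $\gamma(t)=(t,t^2,\dots,t^D)$ and let $q$ be a positive integer. For $1\le i\le q$ we define the parallelepiped
\[
B_i=\Big\{\gamma(i/q)+\sum_{k=1}^D \epsilon_k\,\frac{\gamma^{(k)}(i/q)}{k!\,q^k}\;:\;|\epsilon_k|\le3^{-D}\Big\}.
\]
The vectors $\gamma^{(k)}(t)/k!$ form a triangular matrix with unit diagonal. Hence the $B_i$ all have the same volume, of order $q^{-D(D+1)/2}$. They lie in a ball of radius $\ll1$ about the origin.

\begin{lemma}[Boxes along the moment curve]\label{boxes}
If $x_i\in B_i$ for each $i$, then $x_1,\dots,x_q$ is alternating.
\end{lemma}

\begin{proof}
Let $f$ be a nonzero affine function on $\R^D$. Then $F(s)=f(\gamma(s/q))$ is a nonzero polynomial of degree at most $D$, and
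\[
f(x_i)=F(i)+\sum_{k=1}^D\epsilon_k\frac{F^{(k)}(i)}{k!}
\]
with $|\epsilon_k|\le3^{-D}$. Suppose that every complex root $\zeta$ of $F$ satisfies $|i-\zeta|\ge1/2$. Expanding $F(i+s)=F(i)\prod_\zeta(1+s/(i-\zeta))$ gives
\[
\sum_{k=1}^D\frac{|F^{(k)}(i)|}{k!}\le(3^D-1)|F(i)|,
\]
so $f(x_i)\ne0$. The open discs of radius $1/2$ about the integers are disjoint, so $f$ vanishes at no more than $D$ of the $x_i$.

Therefore no bracket of $D+1$ distinct terms vanishes on the connected set $B_1\times\dots\times B_q$. At the centres of the boxes, the brackets taken in increasing order are positive Vandermonde determinants. So they are positive everywhere.
\end{proof}

The next lemma is an averaging argument of Minkowski--Hlawka type. In its statement and proof, $|\cdot|$ is the maximum norm and $\|\cdot\|$ is the associated operator norm.

\begin{lemma}[A lattice meeting many boxes]\label{lattice}
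There are $\mu,c>0$, depending only on $D$, with the following property. For any parallelepipeds $K_1,\dots,K_q\subset\R^D$ of volume $\mu$, there are a matrix $g$ with $\|g^{-1}\|\le2$ and a vector $\tau\in[0,1)^D$ such that $g(\Z^D+\tau)$ meets at least $cq$ of the $K_i$.
\end{lemma}

\begin{proof}
Choose the entries of $g-I$ uniformly in $[-1/(2D),1/(2D)]$ and $\tau$ uniformly in $[0,1)^D$, all independently. Then $\|g-I\|\le1/2$, so $\|g^{-1}\|\le2$ and $2^{-D}\le|\det g|\le2^D$.

Let $K$ be one of the parallelepipeds, and let $Z$ be the number of points of $g(\Z^D+\tau)$ in $K$. Averaging over $\tau$ gives $\mathbb E_\tau Z=\mu/|\det g|\ge2^{-D}\mu$ and
\[
\mathbb E_\tau\, Z(Z-1)=\sum_{z\in\Z^D\setminus\{0\}}\frac{\vol(K\cap(K-gz))}{|\det g|}
\le2^D\mu\,\#\{z\ne0:gz\in K-K\}.
\]

Fix $z\neq0$, and condition on all columns of $g$ except one corresponding to a largest coordinate of $z$. Then $gz$ is uniform in a cube of side $|z|/D$. So $gz$ has a density $\ll|z|^{-D}$, supported on the points $x$ with $|z|/2\le|x|\le3|z|/2$. The sum of these densities over $z\ne0$ is $\ll1$ at every $x$. The expected number of $z\ne0$ with $gz\in K-K$ is thus $\ll\vol(K-K)=2^D\mu$, and it follows that
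\[
\mathbb P(Z\ge1)\ge\mathbb E Z-\mathbb E\,Z(Z-1)\ge2^{-D}\mu-O(\mu^2).
\]
We fix $\mu$ small enough for this to be at least a positive constant $c$. The expected number of $K_i$ which are met is then at least $cq$.
\end{proof}

\begin{proposition}[Small alternating sequences]\label{construction}
For every $n\ge D+1$ there is an alternating sequence of $n$ points of $\Z^D$ in a cube of side $\ll n^{(D+1)/2}$.
\end{proposition}

\begin{proof}
Take $q=\lceil n/c\rceil$, and choose $R\asymp q^{(D+1)/2}$ so that the sets $K_i=RB_i$ have volume $\mu$. By Lemma \ref{lattice}, for at least $n$ indices $i$ there is $z_i\in\Z^D$ with $g(z_i+\tau)\in RB_i$. These points satisfy $|z_i|\ll R$. They form an alternating sequence by Lemma \ref{boxes}.
\end{proof}

An odd dimension can now be added at almost no cost, by the classical operation of splitting a vertex in two.

\begin{lemma}[Splitting a vertex]\label{split}
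Let $d=2m+1$ and $n\ge d+1$, and let $o,p_1,\dots,p_{n-2}$ be alternating in $\R^{2m}$. Then the points
\[
a=(o,0),\qquad v_i=(p_i,1)\quad(1\le i\le n-2),\qquad b=(o,2)
\]
are the vertices of a realization of $C(n,d)$.
\end{lemma}

\begin{proof}
Let $J$ and $T$ be subsequences of the $v_i$ of lengths $2m+1$ and $2m$, and let $p_J$, $p_T$ be the corresponding subsequences of the $p_i$. In each determinant we subtract the first column from the last and expand along the last. This gives
\[
[a,J]=[J,b]=[p_J],\qquad[a,T,b]=2[o,p_T].
\]
So in the sequence $a,v_1,\dots,v_{n-2},b$, all increasing brackets involving $a$ or $b$ are nonzero and of the same sign, just as on the moment curve. These signs determine the facets containing $a$ or $b$.

There is no other facet, because the hyperplane $x_d=1$ separates $a$ from $b$. On the moment curve there is none either, by Gale's condition and the oddness of $d$. The two lists of facets therefore agree.
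\end{proof}

\section{Lower bound for alternating sequences}

In the plane, a convex $n$-gon of area $1$ has three consecutive vertices spanning an area $\ll n^{-3}$, as R\'enyi and Sulanke \cite{RS} showed. We need a version of this in every dimension. It rests on an inequality for minors, which is proved in the Appendix.

\begin{proposition}[Many blocks force a large simplex]\label{volume}
Let $W_1,\dots,W_k$ be $k\ge1$ disjoint blocks of an alternating sequence in $\R^D$, with $|[W_j]|\ge\delta>0$ for every $j$. Then
\[
V(W_1\cup\dots\cup W_k)\gg\delta\,k^{D(D+1)/2}.
\]
\end{proposition}

\begin{proof}
Put $r=D+1$. We may assume that $k\ge2r$, since otherwise the claim is trivial. We may also delete all terms outside the blocks, which leaves $rk$ terms. Let $Y$ be a set of $r$ of them for which $V=|[Y]|$ is maximal. By Cramer's rule, the barycentric coordinates of every term with respect to $Y$ lie in $[-1,1]$.

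The points of $Y$ cut the other terms into at most $r+1$ runs. For each run, form the matrix whose rows are the barycentric coordinates of its terms. Consider the minor with columns $K\subset Y$ and rows $J$, where $|J|=|K|$. It equals the bracket obtained from $[Y]$ by replacing $K$ with $J$, divided by $[Y]$. The permutation which puts that bracket in increasing order depends only on $K$ and on the run. So the minor is nonzero, and its sign does not depend on $J$. Hence Lemma \ref{minors} applies to each of these matrices.

At least $k-r\ge k/2$ blocks are disjoint from $Y$. Each lies in one run, where it gives a minor on $r$ consecutive rows of absolute value at least $\delta/V$. Summing over the runs, we obtain
\[
k\,(\delta/V)^{2/(r(r+1))}\ll k^{2/(r+1)},
\]
that is, $V\gg\delta k^{r(r-1)/2}$.
\end{proof}

\section{Lower bound for odd dimensions}\label{se:odd}

Throughout this section $d=2m+1\ge3$ and $n\ge d+2$. We consider an integral realization of $C(n,d)$ in $[0,N]^d$, with ordered vertices $a,v_1,\dots,v_{n-2},b$. We call the $v_i$ the \emph{middle} vertices, and we put $M=N^{2m}$.

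Let $u=(b-a)/|b-a|$, where $|\cdot|$ is now the Euclidean norm, and let $\pi$ be the orthogonal projection onto $u^\perp\simeq\R^{2m}$. We write
\[
\br{x_0,\dots,x_{2m}}=\big|[\pi x_0,\dots,\pi x_{2m}]\big|,\qquad V_\pi(X)=V(\pi X).
\]
Note that $V_\pi(X)\ll M$ for every set $X$ of vertices.

\begin{lemma}[Projection along the edge $ab$]\label{projection}
The sequence $\pi a,\pi v_1,\dots,\pi v_{n-2}$ is alternating. Any set $J$ of $d$ middle vertices spans a hyperplane which separates $a$ from $b$, and
\begin{equation}\label{twosimplices}
|b-a|\,\br{J}=|[a,J]|+|[J,b]|.
\end{equation}
\end{lemma}

\begin{proof}
By Gale's condition, the vertex figures at $a$ and at $b$ are realizations of $C(n-1,2m)$, in the orders $v_1,\dots,v_{n-2},b$ and $a,v_1,\dots,v_{n-2}$. Let $J$ and $T$ run over the subsequences of middle vertices of lengths $2m+1$ and $2m$. Applying (C2) at $a$, the brackets $[a,J]$ and $[a,T,b]$ are nonzero and have a common sign. Applying it at $b$, the same is true of $[a,T,b]$ and $[J,b]$. Since $[b,J]=-[J,b]$, the hyperplane through $J$ separates $a$ from $b$.

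Let $E(x_0,\dots,x_{2m})$ be the determinant with rows $(0,a-b)$, $(1,x_0)$, \dots, $(1,x_{2m})$. It equals $\pm|b-a|\,[\pi x_0,\dots,\pi x_{2m}]$ with a fixed sign. We have $E(J)=[a,J]+[J,b]$ and $E(a,T)=[a,T,b]$, which proves the other two assertions.
\end{proof}

We choose $\lfloor(n-2)/d\rfloor$ disjoint groups of $d$ consecutive middle vertices. In the rest of this section, \emph{block} means one of these groups. A block $W$ spans a hyperplane $H_W$, which has a primitive normal vector $\nu_W\in\Z^d$, unique up to sign. We put
\[
\theta_W=\frac{|\nu_W\cdot u|}{|\nu_W|}\in(0,1].
\]
This is the factor by which $\pi$ multiplies $2m$-dimensional volumes in $H_W$.

The cross product of the $2m$ edges of $W$ issued from one vertex is a nonzero integral multiple of $\nu_W$. So the bracket of $W$, computed inside $H_W$, is at least $|\nu_W|$ in absolute value. In particular
\begin{equation}\label{normal}
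\br{W}\ge\theta_W|\nu_W|,\qquad|\nu_W|\ll M.
\end{equation}

If every $\theta_W$ were $\gg1$, Proposition \ref{volume} would give $M\gg n^\kappa$ at once. The following lemma shows that a small value of $\theta_W$ has a cost: the projection cannot be large on both sides of $W$.

\begin{lemma}[The two sides of a block]\label{twosides}
Let $W$ be a block. Let $X$ and $Y$ be sets of at least $d$ middle vertices, with $X$ entirely before $W$ and $Y$ entirely after $W$. Then
\[
V_\pi(X)\,V_\pi(Y)\le C_0\,\theta_W\,M\,V_\pi(X\cup Y),
\]
where $C_0$ depends only on $d$.
\end{lemma}

\begin{proof}
Put $\rho=V_\pi(X\cup Y)/V_\pi(Y)\ge1$. For $x\in X$, define $z(x)$ by $x-z(x)u\in H_W$. We first show that $|z(x)|\ll N\rho$.

Let $T$ consist of $2m$ points of $W$. The hyperplane $H_W$ and the hyperplane through $x$ and $T$ are graphs, in the direction $u$, of two affine functions on $u^\perp$. Their difference vanishes on $\pi T$, so it is a multiple of $y\mapsto[y,\pi T]$. Its absolute value at $\pi x$ is $|z(x)|$. Its absolute value at $\pi a$ is at most $|b-a|$, because both hyperplanes meet the segment $ab$. Hence
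\[
|z(x)|\le|b-a|\,\frac{\br{x,T}}{\br{a,T}}.
\]

Choose $Y_0\subset Y$ with $d$ elements and $\br{Y_0}=V_\pi(Y)$. The barycentric coordinates of $\pi a$ with respect to $\pi Y_0$ add up to $1$. So some $T'\subset Y_0$ with $2m$ elements satisfies $\br{a,T'}\ge V_\pi(Y)/d$. By Lemma \ref{sliding},
\[
\frac{\br{x,T}}{\br{a,T}}\le\frac{\br{x,T'}}{\br{a,T'}}\le d\rho,
\]
which gives $|z(x)|\ll N\rho$.

Now take $x_0,\dots,x_{2m}\in X$, and let $x_i'=x_i-z(x_i)u\in H_W$. Then
\[
\br{x_0,\dots,x_{2m}}=\theta_W\,\big|(x_1'-x_0')\wedge\dots\wedge(x_{2m}'-x_0')\big|.
\]
Since $u\wedge u=0$, each nonzero term in the expansion of this exterior product contains $u$ at most once. Its norm is therefore $\ll N^{2m}\rho$. So $V_\pi(X)\ll\theta_WM\rho$, as required.
\end{proof}

We count the blocks according to the sizes of $\nu_W$ and $\theta_W$. The first estimate loses a factor $\log(2/\theta_W)$.

\begin{proposition}[Blocks with a given angle]\label{angle}
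Let $\Delta\ge1$ and $0<\theta\le1$. The number of blocks with $|\nu_W|\ge\Delta$ and $\theta/2<\theta_W\le\theta$ is
\[
\ll(M/\Delta)^{1/\kappa}\log(2/\theta).
\]
\end{proposition}

\begin{proof}
We may assume that there is such a block, so that $M/\Delta\gg1$ by \eqref{normal}. By \eqref{normal} and Proposition \ref{volume}, the union $X$ of any $h$ such blocks satisfies $V_\pi(X)\gg\theta\Delta h^\kappa$. We can thus fix a positive integer $h\ll(M/\Delta)^{1/\kappa}$ for which $V_\pi(X)\ge2C_0\theta M$ always holds.

Suppose that there are at least $s(h+1)$ such blocks, with $s\ge1$. Taking them in order, we form unions $X_1,\dots,X_s$ of $h$ blocks each, and we leave out one block between consecutive unions. Lemma \ref{twosides}, applied to the block left out after $X_j$, gives
\[
V_\pi(X_1\cup\dots\cup X_{j+1})\ge\frac{V_\pi(X_{j+1})}{C_0\theta M}\,V_\pi(X_1\cup\dots\cup X_j)\ge2V_\pi(X_1\cup\dots\cup X_j).
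\]
Hence $2^sC_0\theta M\le V_\pi(X_1\cup\dots\cup X_s)\ll M$, and so $s\ll\log(2/\theta)$.
\end{proof}

This loss is harmless as long as $\theta_W$ is at least a fixed negative power of $|\nu_W|$. For smaller angles we use instead the fact that distinct rational directions of small height are well separated. Put $B=4m(d\kappa+2)$.

\begin{proposition}[Blocks with a very small angle]\label{smallangle}
Let $\Delta\ge1$. The number of blocks with $\Delta\le|\nu_W|<2\Delta$ and $\theta_W\le\Delta^{-B}$ is $\ll(M/\Delta)^{1/\kappa}$.
\end{proposition}

\begin{proof}
Put $\eta=\Delta^{-d\kappa-2}$, so that $\Delta^{-B}=\eta^{4m}$. Let $W_1,\dots,W_k$ be these blocks, in order. As before we may assume that $M/\Delta\gg1$, so a bounded number of blocks can be discarded.

Let $j\ge0$ be maximal with $V_\pi(W_1\cup\dots\cup W_j)\le\eta^{2m}M$. If $k\ge j+3$, Lemma \ref{twosides} applied to $W_{j+2}$ gives
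\[
V_\pi(W_{j+3}\cup\dots\cup W_k)\ll\frac{\eta^{4m}M^2}{\eta^{2m}M}=\eta^{2m}M.
\]
Apart from at most two blocks, we therefore have two families, each with a union $X$ such that $V_\pi(X)\ll(\eta N)^{2m}$. It is enough to count the blocks in one nonempty family.

The set $X$ lies in a thin slab. To see this, start from a point of $\pi X$ and choose $2m$ further points of $\pi X$, each as far as possible from the affine span of the previous ones. The successive distances do not increase, and their product is at most $V_\pi(X)$. So the last one is $\ll\eta N$. Hence there is a unit vector $e\perp u$ with
\begin{equation}\label{slab}
|e\cdot(x-x')|\ll\eta N\qquad(x,x'\in X).
\end{equation}

Fix a primitive vector $\nu$, and let $k_\nu$ be the number of blocks in the family with $\nu_W=\pm\nu$. Suppose that $k_\nu\geq1$, and let $H$ be the hyperplane of one of these blocks. We project all of them onto $H$ in the direction $u$. By Lemma \ref{projection}, the images form an alternating sequence in $H$.

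The hyperplanes of these blocks are parallel and meet the segment $ab$. So the projection moves each block by a translation of length at most $|b-a|$. The image set thus has diameter $\ll N$, it still satisfies \eqref{slab}, and each image block has a bracket at least $\Delta$ in absolute value.

Let $\varphi_\nu$ be the angle between the lines $\R\nu$ and $\R e$. Inside $H$, condition \eqref{slab} defines a slab of width $\ll\eta N/\sin\varphi_\nu$. Proposition \ref{volume}, applied in $H$, now gives
\[
\Delta\,k_\nu^{\kappa}\ll M\min(1,\eta/\sin\varphi_\nu),
\]
where the minimum is taken to be $1$ if $\varphi_\nu=0$.

Two non-parallel integral vectors of length less than $2\Delta$ span lines making an angle with sine at least $1/(4\Delta^2)$. So $\sin\varphi_\nu\gg\Delta^{-2}$ for all pairs $\pm\nu$ with at most one exception. There are $\ll\Delta^d$ pairs, and therefore
\[
\sum_{\pm\nu}k_\nu\ll(M/\Delta)^{1/\kappa}\Big(1+\Delta^d(\eta\Delta^2)^{1/\kappa}\Big)\ll(M/\Delta)^{1/\kappa}.\qedhere
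\]
\end{proof}

\section{Proofs of the main results}

We start with the upper bounds. If $d=2m$, Proposition \ref{construction} and (C1) give an integral realization of $C(n,d)$ in a cube of side $\ll n^{m+1/2}$. Its volume is $\ll n^{2m(m+1/2)}=n^\kappa$.

If $d=2m+1$, we apply Lemma \ref{split} to $n-1$ points of $\Z^{2m}$ given by Proposition \ref{construction}. After a translation, the realization lies in $[0,N]^{2m}\times[0,2]$ with $N\ll n^{m+1/2}$. Its volume is again $\ll n^\kappa$. This proves the upper bounds in Theorems \ref{main} and \ref{least}.

For the lower bounds we may assume that $n$ is large, since $N_d(n)\ge1$ and an integral $d$-polytope has volume at least $1/d!$. Let $P\subset[0,N]^d$ be an integral realization of $C(n,d)$.

Suppose that $d=2m$. By (C2) the vertices form an alternating sequence, and its brackets are nonzero integers. Proposition \ref{volume}, with $\delta=1$ and $k=\lfloor n/(d+1)\rfloor$, gives
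\[
N^d\ge\vol P\gg n^{d(d+1)/2}=n^\kappa.
\]
This proves both theorems for even $d$.

Suppose now that $d=2m+1$, and use the notation of Section \ref{se:odd}. By \eqref{twosimplices}, each block satisfies $\br{W}\ge1/|b-a|$. Proposition \ref{volume} then provides a set $J$ of $d$ middle vertices with $|b-a|\br{J}\gg n^\kappa$. Using \eqref{twosimplices} again, we get $\vol P\gg n^\kappa$. This completes the proof of Theorem \ref{least}.

Finally, let $\Delta=2^j$ with $j\ge0$, and consider the blocks with $\Delta\le|\nu_W|<2\Delta$. Those with $\theta_W\le\Delta^{-B}$ are counted by Proposition \ref{smallangle}. The others are counted by Proposition \ref{angle}, with $\theta=2^{-i}$ and $0\le i<Bj$. In all there are $\ll(j+1)^2(M/2^j)^{1/\kappa}$ of them. Summing over $j$, we obtain
\[
\Big\lfloor\frac{n-2}{d}\Big\rfloor\ll M^{1/\kappa}\sum_{j\ge0}\frac{(j+1)^2}{2^{j/\kappa}}\ll M^{1/\kappa}=N^{2/d}.
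\]
Thus $N\gg n^{d/2}=n^{m+1/2}$, which completes the proof of Theorem \ref{main}. \qed

\section{Appendix}

We call a real matrix \emph{sign-consistent} if, for each nonempty set $K$ of columns, the minors on the columns $K$ and on $|K|$ consecutive rows are nonzero and have a common sign. This sign may depend on $K$. The proof below divides by one column and takes differences, which is the usual way to reduce a Chebyshev system \cite{KS}. The point is to divide by the largest column.

\begin{lemma}[Consecutive minors]\label{minors}
Let $(x_{jc})$ be a sign-consistent matrix with $r$ columns. Put $S=\sum_j\max_c|x_{jc}|$, and let $\Lambda_i$ be the $r\times r$ minor on the rows $i,\dots,i+r-1$. Then
\[
\sum_i|\Lambda_i|^{2/(r(r+1))}\le C_r\,S^{2/(r+1)},
\]
where $C_r$ depends only on $r$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=1$ being trivial. Let $r\ge2$. Each column has constant sign, so we may assume that all entries are positive. By the condition on $2\times2$ minors, each ratio $x_{jc}/x_{jc'}$ is monotone in $j$. The rows in which a given column is maximal thus form an interval. So we can partition the rows into at most $r$ intervals, on each of which one fixed column is maximal.

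At most $r^2$ of the minors $\Lambda_i$ involve rows from two different intervals. Each of them is at most $r!\,S^r$ in absolute value, so their contribution is acceptable.

It remains to treat a single interval with at least $r$ rows. We may assume that the first column is maximal on it. Put
\[
y_{jc}=\frac{x_{j+1,c}}{x_{j+1,1}}-\frac{x_{jc}}{x_{j1}}\qquad(2\le c\le r).
\]
The ratios $x_{jc}/x_{j1}$ are monotone and lie in $[0,1]$, so $\sum_j\max_c|y_{jc}|\le r-1$.

Let $K\subset\{2,\dots,r\}$ have $s\ge1$ elements. The minor of $(x_{jc})$ on the columns $\{1\}\cup K$ and the rows $i,\dots,i+s$ equals $x_{i1}\cdots x_{i+s,1}$ times the minor of $(y_{jc})$ on the columns $K$ and the rows $i,\dots,i+s-1$. Hence $(y_{jc})$ is sign-consistent.

In particular $\Lambda_i=g_i^r\Lambda_i'$, where the $\Lambda_i'$ are the maximal minors of $(y_{jc})$ on consecutive rows and $g_i$ is the geometric mean of $x_{i1},\dots,x_{i+r-1,1}$. The inequality of the means gives $\sum_ig_i\le S$. By H\"older's inequality,
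\[
\sum_i|\Lambda_i|^{\frac2{r(r+1)}}\le\Big(\sum_ig_i\Big)^{\frac2{r+1}}\Big(\sum_i|\Lambda_i'|^{\frac2{r(r-1)}}\Big)^{\frac{r-1}{r+1}}.
\]
The last sum is bounded in terms of $r$, by the induction hypothesis.
\end{proof}

\begin{lemma}[Sliding lemma]\label{sliding}
In an alternating sequence in $\R^{2m}$, let $o$ and $x$ be two terms, and let $T$ and $T'$ be sets of $2m$ terms. Suppose that they occur in the order $o,x,T,T'$, with $T$ entirely before $T'$. Then
\[
\frac{|[x,T]|}{|[o,T]|}\le\frac{|[x,T']|}{|[o,T']|}.
\]
\end{lemma}

\begin{proof}
We may assume that all increasing brackets are positive. We can pass from $T$ to $T'$ in $2m$ steps, each of which drops the first term and appends a later one. So it is enough to compare $(t,U)$ with $(U,t')$, where $U$ has $2m-1$ terms and the order is $o,x,t,U,t'$. The three-term Pl\"ucker relation reads
\[
[o,t,U]\,[x,U,t']=[o,x,U]\,[t,U,t']+[o,U,t']\,[x,t,U].
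\]
All six brackets are positive. Hence $[x,t,U]/[o,t,U]<[x,U,t']/[o,U,t']$.
\end{proof}

\end{document}
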